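\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2.}}

\begin{document}

\title[A short proof of the fractional Pohozaev identity]
{Fractional Laplacian: a short proof of the Pohozaev identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pohozaev identity of Ros-Oton and Serra in bounded
$C^{1,1}$ domains, including the H\"older continuity of $u/\delta^s$ up to the
boundary. The boundary term comes from the values of $\Ds u$ outside the domain,
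and the regularity comes from the Poisson kernel of a tangent ball.

\vskip 1\baselineskip

\noindent{\sc R\'esum\'e.}
Nous donnons une preuve courte de l'identit\'e de Pohozaev de Ros-Oton et Serra
dans les domaines born\'es de classe $C^{1,1}$, y compris la r\'egularit\'e
h\"old\'erienne de $u/\delta^s$ jusqu'au bord. Le terme de bord provient des
valeurs de $\Ds u$ hors du domaine, et la r\'egularit\'e du noyau de Poisson
d'une boule tangente.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq1$, $s\in(0,1)$, and a bounded domain $\Omega\subset\R^n$. We study the
Dirichlet problem
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
\Ds u&=&f(u)&\text{ in }\Omega\\
u&=&0&\text{ in }\R^n\setminus\Omega
\end{array}\right.
\end{equation}
for the operator
\[
\Ds u(x)=c_{n,s}\,{\rm PV}\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\qquad c_{n,s}=\frac{s\,4^s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)}.
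\]
A solution is a function $u\in H^s(\R^n)$ that vanishes outside $\Omega$ and
satisfies
\[
\E(u,v):=\frac{c_{n,s}}2\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy
=\int_\Omega f(u)v\,dx
\]
for every $v\in H^s(\R^n)$ that vanishes outside $\Omega$.

The analogue for \eqref{eq} of the identity of Pohozaev \cite{P} was announced by
X.~Ros-Oton and J.~Serra in \cite{RS0} and proved by them in \cite{RS1,RS2}. The
purpose of this note is to give a short and complete proof of their result, which
is the following.

\begin{thm}\label{pohz}
Assume that $\Omega$ is bounded and $C^{1,1}$, and that $f$ is locally Lipschitz.
Write $\delta(x)={\rm dist}(x,\partial\Omega)$ and $F(t)=\int_0^tf$, and let $\nu$
be the outward unit normal. If $u\in H^s(\R^n)$ is a bounded solution of
\eqref{eq}, then $u/\delta^s|_\Omega$ extends to a function in
$C^{0,\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$, and
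\[
(2s-n)\int_\Omega uf(u)\,dx+2n\int_\Omega F(u)\,dx
=\Gamma(1+s)^2\int_{\partial\Omega}\Big(\frac u{\delta^s}\Big)^2(x\cdot\nu)\,d\sigma .
\]
\end{thm}

The proof of the identity in \cite{RS2} rests on an expansion of
$(-\Delta)^{s/2}u$ on both sides of $\partial\Omega$. It treats star-shaped
domains first, and general ones by a partition of unity. Other proofs have been
found since. Grubb \cite{Gr} uses pseudodifferential factorization in smooth
domains. Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV} pass from half-spaces
to bounded domains by approximation. Djitte, Fall and Weth \cite{DFW} cut $u$ off
near the boundary and use a gradient estimate for $u/\delta^s$. Recently, Ortega
\cite{O} has treated the fractional $p$-Laplacian in $C^2$ domains, by showing
that the energy remainder of a small deformation of $u$ concentrates at the
boundary. All these arguments rely on a separate boundary regularity theory for
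$u/\delta^s$. This is obtained in \cite{RS1} by a nonlocal version of Krylov's
method; see \cite{FR} for the approach by compactness and Liouville theorems.

Our proof is based on two observations. The first is that $\Ds u$ is a locally
integrable function in the whole of $\R^n$. We may therefore test it against the
dilations of $u$, as in \cite{RS0}, but now in both directions and in any domain.
The boundary term is the contribution of the part of the dilated function that
falls outside $\Omega$. There $\Ds u$ is a nonsingular integral, and dominated
convergence is all that is needed.

The second observation is that, outside an interior ball tangent to
$\partial\Omega$ at $z$, the bound $|u|\leq C\delta^s$ improves to
$|u(y)|\leq C|y-z|^{2s}$. Once this is inserted in the Poisson formula for the
ball, a single differentiation controls $u/\delta^s$ along the normal, with no
Harnack inequality, iteration or compactness argument. In this way we reprove the
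following estimates of \cite{RS1}, with an exponent $\alpha$ that we do not try to
optimize.

\begin{prop}\label{reg}
Under the hypotheses of Theorem \ref{pohz}, $u$ is locally Lipschitz in $\Omega$,
\begin{equation}\label{bounds}
|u|\leq C\delta^s\quad\text{and}\quad|\nabla u|\leq C\delta^{s-1}
\qquad\text{in }\Omega,
\end{equation}
and $u/\delta^s\in C^{0,\alpha}(\overline\Omega)$ with
$\alpha=\frac s4\min\{s,1-s\}$.
\end{prop}

The only results on $\Ds$ that we quote are three classical formulas, stated at
the beginning of Section \ref{secreg}. Several ingredients are borrowed. Outside
$\Omega$, $\Ds u$ is the nonlocal normal derivative of \cite{DRV}, whose
singularity at $\partial\Omega$ is well known; see for instance \cite{ABH}. A
blow-up to the one-dimensional profile also identifies the constant in \cite{O}.
The barrier behind $|u|\leq C\delta^s$ is that of \cite{RS1}, and averaging the
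Poisson kernel over the radius is a standard device, used for example in
\cite{Bo}. The Poisson kernel of balls is used in \cite{BK} for interior Schauder
estimates, and in \cite{LZLH} for the boundary H\"older continuity of $u$ itself.

Throughout, $C$ denotes constants that depend only on $n$, $s$, $\Omega$, $f$ and
$\|u\|_{L^\infty}$, and $b_\pm=\max\{\pm b,0\}$. We fix a standard mollifier
$\eta_\eps=\eps^{-n}\eta(\cdot/\eps)$ supported in $\overline B_\eps$. Since
$\Omega$ is $C^{1,1}$, the normal $\nu$ is Lipschitz, and there is $r_0\in(0,1)$
with the following two properties. For each $z\in\partial\Omega$, the ball
$B_{r_0}(z-r_0\nu(z))$ lies in $\Omega$ and the ball $B_{r_0}(z+r_0\nu(z))$ lies
outside $\Omega$. The map $(z,\tau)\mapsto z+\tau\nu(z)$ is bi-Lipschitz from
$\partial\Omega\times[-r_0,r_0]$ onto $\{\delta\leq r_0\}$, with Jacobian
$1+O(\tau)$.

\section{Proof of the identity}

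We first deduce Theorem \ref{pohz} from Proposition \ref{reg}. Let $\psi$ be the
boundary value of $u/\delta^s$. By \eqref{bounds}, $u$ is continuous in $\R^n$.
It also belongs to $W^{1,1}(\R^n)$, being the limit in that space of the Lipschitz
functions $(u-\eps)_+-(u+\eps)_-$.

\step1{The equation in the whole space}
Define $g=f(u)$ in $\Omega$, and
\[
g(x)=-c_{n,s}\int_\Omega\frac{u(y)}{|x-y|^{n+2s}}\,dy
\qquad\text{for }x\notin\overline\Omega.
\]
In this integral $|u(y)|\leq C|x-y|^s$ and $|x-y|\geq\delta(x)$. Hence
$|g|\leq C\delta^{-s}$ outside $\overline\Omega$, and $g\in L^1_{\rm loc}(\R^n)$.

The distribution $T=\Ds u-g$ is supported in $\partial\Omega$, so $T*\eta_\eps$ is
supported in the set $\{\delta\leq\eps\}$, which has measure $O(\eps)$. For $x$ in
this set, $|u(x-\eps y)|\leq C\eps^s(1+|y|)^s$. Since
$|\Ds\eta(y)|\leq C(1+|y|)^{-n-2s}$, we get
\[
\big|(\Ds u*\eta_\eps)(x)\big|
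=\eps^{-2s}\Big|\int_{\R^n}u(x-\eps y)\,\Ds\eta(y)\,dy\Big|\leq C\eps^{-s}.
\]
Thus $\|T*\eta_\eps\|_{L^1}\leq C\eps^{1-s}+\int_{\{\delta\leq2\eps\}}|g|\to0$,
and so $T=0$. Mollifying the test function, we conclude that
\begin{equation}\label{global}
\E(u,v)=\int_{\R^n}gv\,dx\qquad\text{for all }v\in H^s(\R^n)\cap C_c(\R^n).
\end{equation}

\step2{Dilations}
For $t\in\R$ let $u_t(x)=u(e^tx)$. A change of variables gives
$\E(u,u_t)=e^{(2s-n)t}\E(u_{-t},u)$. By \eqref{global}, this reads
\begin{equation}\label{sym}
I(t)+J(t)=e^{(2s-n)t}\big\{I(-t)+J(-t)\big\},
\end{equation}
where
\[
I(t)=\int_\Omega f(u)\,u_t\,dx,\qquad J(t)=\int_{\R^n\setminus\Omega}g\,u_t\,dx.
\]
As $u\in W^{1,1}(\R^n)$ has compact support, $(u_t-u)/t\to x\cdot\nabla u$ in
$L^1$ when $t\to0$. Therefore
\[
I(0)=\int_\Omega uf(u)\,dx,\qquad
I'(0)=\int_{\R^n}x\cdot\nabla F(u)\,dx=-n\int_\Omega F(u)\,dx.
\]
We show in Step 3 that
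\begin{equation}\label{J}
\lim_{\eps\downarrow0}\frac{J(\pm\eps)}\eps
=-\Gamma(1+s)^2\int_{\partial\Omega}\psi^2\,(\pm z\cdot\nu)_-\,d\sigma(z).
\end{equation}
Granting this, we expand \eqref{sym} to first order as $t\downarrow0$. Since
$(-b)_--b_-=b$, the result is
\[
2I'(0)+\Gamma(1+s)^2\int_{\partial\Omega}\psi^2\,(z\cdot\nu)\,d\sigma(z)
=(2s-n)I(0),
\]
which is the Pohozaev identity.

\step3{Proof of \eqref{J}}
Let $R=2\sup_{y\in\Omega}|y|$ and let $\eps$ be small. If $x\notin\Omega$ and
$e^{\pm\eps}x\in\Omega$, then these two points are within $R\eps$ of each other,
and hence of $\partial\Omega$. Writing $x=z+\eps\tau\nu(z)$, we obtain
\begin{equation}\label{layer}
\frac{J(\pm\eps)}\eps=\int_{\partial\Omega}\int_0^R
\big[\eps^sg(x)\big]\big[\eps^{-s}u(e^{\pm\eps}x)\big]\,(1+O(\eps))\,d\tau\,d\sigma(z).
\end{equation}
The integrand is bounded by $C\tau^{-s}$, so it suffices to find its limit for
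fixed $z$ and $\tau$.

Let $\nu=\nu(z)$ and $U_\eps(y)=\eps^{-s}u(z+\eps y)$. Since $u/\delta^s$ is
continuous up to the boundary and $\partial\Omega$ is $C^1$,
\[
U_\eps(y)\longrightarrow\psi(z)\,(y\cdot\nu)_-^s
\qquad\text{locally uniformly in }\R^n.
\]
The second bracket in \eqref{layer} is $U_\eps(\tau\nu\pm z+O(\eps))$, so it
tends to $\psi(z)(\tau\pm z\cdot\nu)_-^s$. For the first bracket, note that
$|U_\eps(y)|\leq C|y|^s$ and that $U_\eps=0$ in $B_\tau(\tau\nu)$. By dominated
convergence,
\[
\eps^sg(x)=-c_{n,s}\int_{\R^n}\frac{U_\eps(y)\,dy}{|\tau\nu-y|^{n+2s}}
\longrightarrow
-\psi(z)\,c_{n,s}\int_{\R^n}\frac{(y\cdot\nu)_-^s\,dy}{|\tau\nu-y|^{n+2s}}.
\]
Integration over the hyperplanes orthogonal to $\nu$ replaces $c_{n,s}$ by
$c_{1,s}$, and $c_{1,s}=\Gamma(1+2s)/(\Gamma(s)\Gamma(1-s))$ by the duplication
formula. The last limit is thus
\[
-\psi(z)\,c_{1,s}\int_0^\infty\frac{\rho^s\,d\rho}{(\tau+\rho)^{1+2s}}
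=-\psi(z)\,\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\tau^{-s}.
\]
Finally, for $b=\pm z\cdot\nu\in[-R,R]$, a second Beta integral gives
\[
\int_0^R\tau^{-s}(\tau+b)_-^s\,d\tau=\Gamma(1-s)\Gamma(1+s)\,b_-.
\]
This proves \eqref{J}.\qed

\section{Proof of the boundary regularity}\label{secreg}

It remains to prove Proposition \ref{reg}. We use the following classical facts.

\begin{enumerate}
\item[(a)] \emph{The Poisson kernel} (\cite{Ri}; see \cite{Bu} for an elementary
account). Let $B=B_r(a)$ and $x\in B$. For a constant $\gamma=\gamma(n,s)$,
\[
P_B(x,y)=\gamma\,\Big(\frac{r^2-|x-a|^2}{|y-a|^2-r^2}\Big)^{s}\frac1{|x-y|^{n}},
\qquad y\notin\overline B,
\]
extended by zero to $y\in\overline B$, is a probability density in $y$. If $v$ is
bounded and continuous, then $P_Bv(x)=\int P_B(x,y)v(y)\,dy$, extended by $v$
outside $B$, is continuous in $\R^n$, and is smooth and $s$-harmonic in $B$.

\item[(b)] \emph{The torsion function} \cite{Ge}. For a constant
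$\kappa=\kappa(n,s)>0$, one has $\Ds(r^2-|x|^2)_+^s=\kappa$ in $B_r$.

\item[(c)] \emph{The Kelvin transform} (see \cite{BZ}). If $v$ is bounded and
$v^*(x)=|x|^{2s-n}v(x/|x|^2)$, then
$\Ds v^*(x)=|x|^{-n-2s}(\Ds v)(x/|x|^2)$ whenever $v$ is smooth near $x/|x|^2$.
\end{enumerate}

\begin{lem}\label{ball}
Let $v$ be bounded with compact support, and suppose that $|\Ds v|\leq M$ in
$B=B_r(a)$ in the sense of distributions. Then, at every Lebesgue point $x\in B$
of $v$,
\[
|v(x)-P_Bv(x)|\leq\kappa^{-1}M\,(r^2-|x-a|^2)^s.
\]
\end{lem}

\begin{proof}
Suppose first that $v$ is smooth. By (a) and (b), each of the two functions
$\pm(v-P_Bv)-\kappa^{-1}M(r^2-|x-a|^2)_+^s$ is continuous, vanishes outside $B$,
and has nonpositive fractional Laplacian in $B$. It therefore has no positive
maximum.

In general, apply this to $v*\eta_\eps$ in $B_{r-\eps}(a)$ and let $\eps\to0$.
The functions $v*\eta_\eps$ converge boundedly at Lebesgue points. The kernels are
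probability densities that converge almost everywhere, so they converge in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Recall that $\Ds u=f(u)$ is bounded in $\Omega$.

\step1{The bound $|u|\leq C\delta^s$}
The Kelvin transform of $(1-|x|^2)_+^s$ is $\varphi(x)=|x|^{-n}(|x|^2-1)_+^s$, so
$\Ds\varphi=\kappa|x|^{-n-2s}$ for $|x|>1$. Fix $\zeta\in C_c^\infty(\R^n)$ with
$0\leq\zeta\leq1$ and $\zeta=1$ near $\overline\Omega$. For $z\in\partial\Omega$,
set
\[
\varphi_z(x)=\zeta(x)\,\varphi\Big(\frac{x-z}{r_0}-\nu(z)\Big).
\]
This function has compact support and lies in $C^{0,s}\cap W^{1,1}$. Hence
$\|\varphi_z(\cdot+h)-\varphi_z\|_{L^2}^2\leq C|h|^{1+s}$, and
$\varphi_z\in H^s(\R^n)$. The cutoff adds a bounded nonnegative term to the
fractional Laplacian in $\Omega$, so that $C^{-1}\leq\Ds\varphi_z\leq C$ in
$\Omega$, uniformly in $z$.

For $C$ large, $w=\pm u-C\varphi_z$ thus satisfies $\Ds w\leq0$ in $\Omega$ and
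$w\leq0$ outside. We may test with $w_+$, which is a limit in $H^s$ of functions
in $C_c^\infty(\Omega)$ by \cite[Theorem 1.4.2.2]{Gri}. This gives
$\E(w_+,w_+)\leq\E(w,w_+)\leq0$, that is, $w\leq0$. It follows that
$|u(x)|\leq C\varphi_z(x)\leq C|x-z|^s$ at every Lebesgue point $x$, and we
minimize over $z$.

\step2{The bound $|\nabla u|\leq C\delta^{s-1}$}
Fix $\chi\in C_c^\infty((\frac12,1))$ with $\chi\geq0$ and $\int\chi=1$, and let
\[
K(y)=\int\chi(\rho)P_{B_\rho}(0,y)\,d\rho
=\gamma\,|y|^{1-n}\int_0^1\chi(\tau|y|)\,\frac{\tau^{2s}}{(1-\tau^2)^s}\,d\tau.
\]
The second expression shows that $K$ is smooth, and then the first shows that
$|\nabla K(y)|\leq C(1+|y|)^{-n-2s-1}$. Put $K_r=r^{-n}K(\cdot/r)$. Averaging
Lemma \ref{ball} over the balls $B_{\rho r}(x)$, we find at Lebesgue points that
\begin{equation}\label{mean}
|v(x)-K_r*v(x)|\leq Cr^{2s}\,\|\Ds v\|_{L^\infty(B_r(x))}.
\end{equation}

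Given $h\in\R^n$, let $v=u(\cdot+h)-u$ and
$N=\|\delta^{1-s}v\|_{L^\infty(\Omega)}<\infty$. Let $x\in\Omega$ and
$d=\delta(x)$. If $d\leq4|h|$, then $d^{1-s}|v(x)|\leq C|h|$ by Step 1.

If $d>4|h|$, take $r=\theta d$ with $0<\theta\leq1/4$. The balls $B_r(x)$ and
$B_r(x+h)$ lie in $B_{d/2}(x)\subset\Omega$. Since $f$ is locally Lipschitz, we
have $|\Ds v|\leq C|v|\leq CNd^{s-1}$ in $B_r(x)$. Moreover, for $x'$ on the
segment $[x,x+h]$, Step 1 gives $|u(x'-ry)|\leq Cd^s(1+|y|)^s$, and so
$|\nabla K_r*u(x')|\leq Cd^s/r$. Hence $|K_r*v(x)|\leq C|h|d^{s-1}/\theta$.

Using \eqref{mean} and taking the essential supremum in $x$, we arrive at
\[
N\leq C|h|/\theta+C\theta^{2s}N,
\]
with $C$ independent of $\theta$ and $h$. Fixing $\theta$ small gives
$N\leq C|h|$. Thus $u$ has a representative that is locally Lipschitz in $\Omega$
and satisfies \eqref{bounds}.

\step3{The quotient $q=u/\delta^s$ along a normal}
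Let $z\in\partial\Omega$. After a translation, $z=0$; write $e=-\nu(0)$. For
$0<r\leq r_0$, the ball $B=B_r(re)$ lies in $\Omega$ and the ball $B_r(-re)$ lies
outside $\Omega$. Let $0<t\leq r/2$. A point $y\in\Omega\setminus B$ satisfies
$2r\,y\cdot e\leq|y|^2$. Consequently
\[
\delta(y)\leq|y+re|-r\leq\frac{|y|^2+2r\,y\cdot e}{2r}\leq\frac{|y|^2}r
\qquad\text{and}\qquad
|y-te|^2\geq\frac{|y|^2}2+t^2.
\]
Let $m=\min\{s,1/2\}$. Since $|u|\leq C\delta^m$, we deduce that
\begin{equation}\label{gain}
|u(y)|\leq C\,\frac{|y|^{2m}}{r^m}\quad\text{and}\quad
|y-te|\geq\frac{|y|+t}2\qquad\text{for }y\in\Omega\setminus B.
\end{equation}

Consider now
\[
p(t)=\frac{P_Bu(te)}{t^s}
=\gamma\int_{\Omega\setminus B}\frac{(2r-t)^s}{|y-te|^n}\,
\frac{u(y)\,dy}{(|y-re|^2-r^2)^s}.
\]
By Lemma \ref{ball}, $|q(te)-p(t)|\leq Cr^s$. The logarithmic derivative in $t$ of
the first fraction in the integral is at most $1/r+n/|y-te|$ in absolute value. As
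$P_B(te,\cdot)$ is a probability density, \eqref{gain} and $2m\leq1$ yield
\[
|p'(t)|\leq\frac C{t^s}\sup_{y\in\Omega\setminus B}
|u(y)|\Big(\frac1r+\frac1{|y|+t}\Big)
\leq\frac C{t^s}\Big(\frac1r+\frac{t^{2m-1}}{r^m}\Big)
\leq\frac Cr\,t^{\beta-1},
\]
where $\beta=2m-s=\min\{s,1-s\}>0$. Integrating, we find
\[
|q(te)-q(t'e)|\leq C\big(r^s+t^\beta/r\big)\qquad\text{for }0<t'\leq t\leq r/2.
\]
The choice $r=t^{\beta/2}$ is allowed when $t\leq t_0$, for some $t_0\leq r_0/2$
independent of $z$. Since $2\alpha=s\beta/2$, it gives
\begin{equation}\label{normal}
\big|q(z-t\nu(z))-q(z-t'\nu(z))\big|\leq Ct^{2\alpha}
\qquad\text{for }0<t'\leq t\leq t_0.
\end{equation}

\step4{H\"older continuity}
By \eqref{bounds}, $q$ is bounded and $|\nabla q|\leq C/\delta$. It is enough to
consider distinct points $x,y\in\Omega$ for which $t=|x-y|^{1/2}$ is small. Push
$x$ along its normal to depth $t$. That is, set $\bar x=x$ if $\delta(x)\geq t$,
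and otherwise $\bar x=x-(t-\delta(x))\nu(x^*)$, where $x^*\in\partial\Omega$ is
the point closest to $x$. Define $\bar y$ in the same way.

Since $\delta$ and $x\mapsto\nu(x^*)$ are Lipschitz near $\partial\Omega$, we have
$|\bar x-\bar y|\leq C|x-y|=Ct^2<t/2$. In $B_{t/2}(\bar x)$ we have
$|\nabla q|\leq C/t$, and so $|q(\bar x)-q(\bar y)|\leq Ct$. Applying
\eqref{normal} to the pairs $x,\bar x$ and $y,\bar y$, we conclude that
\[
|q(x)-q(y)|\leq Ct^{2\alpha}+Ct\leq C|x-y|^\alpha.
\]
Hence $q$ extends to a function in $C^{0,\alpha}(\overline\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH} G. Acosta, J. P. Borthagaray, N. Heuer,
\emph{Finite element approximations of the nonhomogeneous fractional Dirichlet
problem}, arXiv:1709.06592.

\bibitem{Bo} K. Bogdan,
\emph{The boundary Harnack principle for the fractional Laplacian},
Studia Math. 123 (1997), 43--80.

\bibitem{BZ} K. Bogdan, T. \.Zak,
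\emph{On Kelvin transformation}, J. Theoret. Probab. 19 (2006), 89--120.

\bibitem{Bu} C. Bucur,
\emph{Some observations on the Green function for the ball in the fractional
Laplace framework}, Commun. Pure Appl. Anal. 15 (2016), 657--699.

\bibitem{BK} C. Bucur, A. L. Karakhanyan,
\emph{Potential theoretic approach to Schauder estimates for the fractional
Laplacian}, arXiv:1602.05359.

\bibitem{DRSV} S. Dipierro, X. Ros-Oton, J. Serra, E. Valdinoci,
\emph{Non-symmetric stable operators: regularity theory and integration by parts},
Adv. Math. 401 (2022), 108321.

\bibitem{DRV} S. Dipierro, X. Ros-Oton, E. Valdinoci,
\emph{Nonlocal problems with Neumann boundary conditions},
Rev. Mat. Iberoam. 33 (2017), 377--416.

\bibitem{DFW} S. M. Djitte, M. M. Fall, T. Weth,
\emph{A generalized fractional Pohozaev identity and applications},
arXiv:2112.10653.

\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton,
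\emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.

\bibitem{Ge} R. K. Getoor,
\emph{First passage times for symmetric stable processes in space},
Trans. Amer. Math. Soc. 101 (1961), 75--90.

\bibitem{Gri} P. Grisvard,
\emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Gr} G. Grubb,
\emph{Integration by parts and Pohozaev identities for space-dependent
fractional-order operators}, J. Differential Equations 261 (2016), 1835--1879.

\bibitem{LZLH} Y. Lian, K. Zhang, D. Li, G. Hong,
\emph{Boundary H\"older regularity for elliptic equations}, arXiv:1804.01299.

\bibitem{O} A. Ortega,
\emph{Boundary concentration and Pohozaev identity for the fractional
$p$-Laplacian}, arXiv:2611.27394.

\bibitem{P} S. I. Pohozaev,
\emph{On the eigenfunctions of the equation $\Delta u+\lambda f(u)=0$},
Dokl. Akad. Nauk SSSR 165 (1965), 36--39.

\bibitem{Ri} M. Riesz,
\emph{Int\'egrales de Riemann--Liouville et potentiels},
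Acta Sci. Math. (Szeged) 9 (1938), 1--42.

\bibitem{RS0} X. Ros-Oton, J. Serra,
\emph{Fractional Laplacian: Pohozaev identity and nonexistence results},
C. R. Math. Acad. Sci. Paris 350 (2012), 505--508.

\bibitem{RS1} X. Ros-Oton, J. Serra,
\emph{The Dirichlet problem for the fractional Laplacian: regularity up to the
boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{RS2} X. Ros-Oton, J. Serra,
\emph{The Pohozaev identity for the fractional Laplacian},
Arch. Ration. Mech. Anal. 213 (2014), 587--628.

\end{thebibliography}

\end{document}
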